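# Optimal off-policy evaluation with black-box value functions by balancing Bellman residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Off-policy evaluation with general function approximation usually assumes that the value class is Bellman complete and that the data cover the target policy. With $n$ transitions and a class of size $N$, the known error bounds have order $\sqrt{\log N/n}$. Removing $\log N$ from the leading term has required linear or smooth parametric structure, or a second model for the occupancy ratio. We determine the minimax error without either. For bounded rewards and values, effective horizon $H$ and coverage constant $C$, it equals, up to universal constants,

$$
1\wedge H\left[\sqrt{\frac Cn}+\min\left\{\sqrt{\frac{C\log N}{n}},\ \frac{\tau C\log N}{n}\right\}\right].
$$

Here $\tau$ compares sampled with expected Bellman residuals, and it is bounded under classical concentrability conditions. In that case the complexity of the class enters only at second order, and efficient inference is possible for an arbitrary bounded occupancy ratio. When $\tau$ is unrestricted, the usual bound cannot be improved. The estimator combines the empirical balancing idea of Gu et al. (2026) with an $L_1$ tournament that learns the Bellman operator near a pilot estimate. It also improves the guarantee for pessimistic policy learning.

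**Keywords:** balancing weights, Bellman completeness, black-box model, minimax rate, off-policy evaluation, semiparametric efficiency.

## 1 Introduction

Offline reinforcement learning uses flexible models to fit the value function of a policy from transitions collected in some other way. The quantity of interest is often a single number, the expected return of that policy. Semiparametric theory suggests that this number should be easier to estimate than the whole function.

For a generic value class, the available guarantees do not reflect this. Plug-in methods inherit the error of the fitted function. Doubly robust methods do better, but they must also learn a ratio of occupancy measures, which depends on the long-run dynamics and on the process that produced the data. This leads to a basic question:

> *Is a Bellman-complete value class enough, by itself, to evaluate a policy more accurately than its value function can be learned?*

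We answer it in three steps. We construct an estimator in which the statistical error of the value class is squared. We prove a matching lower bound, which also identifies when such a gain is impossible. We then extend the method to policy learning.

### 1.1 Off-policy evaluation in the structure-agnostic setting

We observe i.i.d. transitions $O=(X,R,S')$. The state–action pair $X$ has law $\mu$, and the reward and next state come from an unknown Markov decision process. The target policy $\pi$, the law $\nu$ of its initial state–action pair and the discount $\gamma\in(0,1)$ are known. Put $H=1/(1-\gamma)$ and $f(s,\pi)=\int f(s,a)\,\pi(da\mid s)$. Define

$$
Pf(x)=\mathbb E[f(S',\pi)\mid X=x],\qquad Tf(x)=\mathbb E[R\mid X=x]+\gamma Pf(x).
$$

The value function solves $Q=TQ$, and the target is $\theta_0=\nu Q=\int Q\,d\nu$.

We use a sampled and an expected difference operator,

$$
\mathsf Dh=h(X)-\gamma h(S',\pi),\qquad \mathsf Bh=h-\gamma Ph=\mathbb E[\mathsf Dh\mid X].
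$$

The sampled and expected Bellman residuals of $f$ are

$$
\rho_f=R-\mathsf Df,\qquad e_f=Tf-f=\mathsf B(Q-f).
$$

The occupancy measure of $\pi$ is $(1-\gamma)\sum_{k\ge0}\gamma^k\nu P^k$. Its density $w_\star$ with respect to $\mu$ is the *occupancy ratio*, and *coverage* means $w_\star\le C$. Telescoping gives

$$
\mathbb E[w_\star\,\mathsf Bh]=(1-\gamma)\,\nu h\qquad\text{for every bounded }h.\tag{1}
$$

The learner has two classes $\mathcal F,\mathcal G$ with at most $N$ elements each. *Realizability* means $Q\in\mathcal F$, and *Bellman completeness* means $T\mathcal F\subseteq\mathcal G$. One may take $\mathcal G=\mathcal F$. We allow both properties to hold approximately, so infinite classes are included through their nets. Nothing is assumed about $w_\star$ beyond its bound.

### 1.2 The plug-in and doubly robust pipelines

Bellman residual minimization returns $\hat Q$ with $\|e_{\hat Q}\|_2\lesssim\sqrt{\log N/n}$. By (1),

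$$
|\nu\hat Q-\theta_0|\lesssim H\sqrt{C\log N/n}.\tag{2}
$$

Bounds of this form are the benchmark for general function approximation (Antos et al., 2008; Chen and Jiang, 2019; Uehara et al., 2021; Xie et al., 2021).

Double reinforcement learning adds $H$ times an average of $\hat w\rho_{\hat Q}$, where $\hat w$ estimates $w_\star$. Its remainder is bounded by a product of the two estimation errors (Kallus and Uehara, 2022). If $w_\star$ cannot be estimated consistently, that product is again of the order in (2). To our knowledge, neither an improvement of (2) nor a lower bound with its dependence on $N$ was known.

**Question 1.** What is the minimax error of off-policy evaluation under realizability, Bellman completeness and coverage?

### 1.3 Messages from prior results

For linear classes, the dimension can be moved to a lower-order term (Duan et al., 2020). Root-$n$ inference is also available for linear sieves (Shi et al., 2022) and smooth parametric families (Zhang et al., 2022). These arguments use a linear space or a tangent space, which a generic class lacks.

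For a single decision stage, Gu et al. (2026) removed the need for such structure. Their SADE estimator treats the debiasing weights as free numbers and chooses them to balance all plausible errors of the regression fit. The unknown ideal weights are used only to show that good weights exist. The resulting error is $n^{-1/2}$ plus the approximation error plus the *square* of the stochastic error.

Transitions obstruct this argument. Equation (1) asks us to balance $\mathsf Bh$, which is unknown. Balancing $\mathsf Dh$ makes the weights depend on the next states, which carry the noise. Balancing one stage at a time multiplies the evident bound on the weights by a coverage constant at every stage.

### 1.4 New insights and main messages

Our first message is that $\mathsf Bh$ can be learned to second order. Bounded weights only require accuracy in $L_1$. In that norm, a tournament based on sign tests has an error proportional to the size of $\mathsf Dh$, and $\mathsf Dh$ is small for every plausible error $h$. Balancing the estimated functions then gives

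$$
|\hat\theta-\theta_0|\lesssim H\left[\sqrt{C/n}+\tau C\log N/n\right],
$$

where $\tau$ is defined in (3) below.

Our second message is that the better of this bound and (2) is optimal. The number of transitions needed for a small error $\epsilon$ is, up to universal constants,

$$
\frac{H^2C}{\epsilon^2}+C\log N\cdot\min\left\{\frac{H^2}{\epsilon^2},\ \frac{H\tau}{\epsilon}\right\}.
$$

Coverage of the target policy is therefore not enough for the improvement. It suffices that the data also cover their own successors under $\pi$.

### 1.5 Organization

Section 2 presents the estimator, its error bound and its limit law. Section 3 establishes optimality, and Section 4 treats policy learning. The proofs are in the appendices.

**Notations.** The letter $c$ and the symbols $\lesssim,\asymp$ refer to universal constants. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken under the law of $O$.

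### 1.6 Related works

Free weights certified by an oracle come from Gu et al. (2026), who build on Athey et al. (2018) and Hirshberg and Wager (2021). Gu (2026) and Hu and Simchi-Levi (2026) sharpen the theory for partial linear models.

The closest method for decision processes is that of Wang et al. (2023). They regress next-state basis functions on the current pair and then balance the fitted functions. We follow that order of operations, but their basis is prescribed and linear. Viviano and Bradic (2021) balance stage by stage in sparse linear models with finitely many periods. Recent work of van der Laan and Kallus (2026a,b) takes the complementary route of using occupancy ratios to dispense with completeness.

Our pilot step uses the loss of Antos et al. (2008) and the version space of Xie et al. (2021). The tournament adapts the minimum distance method of Yatracos (1985); see also Devroye and Lugosi (2001). Our lower bound borrows from Foster et al. (2022) the device of hiding unreachable states among reachable ones. Their construction violates completeness, whereas ours must preserve it.

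## 2 Bellman balancing for off-policy evaluation

**Condition 1.** We have $|R|\le1$, and $Q$ and all members of $\mathcal F\cup\mathcal G$ are bounded by $1$ in absolute value. Also $|\mathcal F|\vee|\mathcal G|\le N$.

Rewards in $[0,1]$ and values in $[0,H]$ satisfy this condition after division by $H$.

Split the data into folds $\mathcal D_1,\mathcal D_2,\mathcal D_3$ of sizes $m,m,n$ with $m\le n$. Write $\mathbb E_k$ for the average over $\mathcal D_k$. For a confidence parameter $t\ge1$, the stochastic and approximation errors are

$$
\delta=\sqrt{\frac{\log N+t}{m}},\qquad
\delta_{\rm a}=\min_{f\in\mathcal F}\|f-Q\|_\infty\ \vee\ \max_{f\in\mathcal F}\min_{g\in\mathcal G}\|g-Tf\|_\infty .
$$

Let $\tau\in[1,\infty]$ be the smallest number such that

$$
\|\mathsf D(f-Q)\|_2\le\tau\,\|\mathsf B(f-Q)\|_2\qquad\text{for all }f\in\mathcal F,\tag{3}
$$

with $\tau=\infty$ if no finite number works. This is a measure of ill-posedness in the spirit of Chen and Qi (2022). It equals $1$ for deterministic transitions. In general it is controlled by a concentrability coefficient of the type studied by Munos (2007).

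**Lemma 1.** If $(1-\gamma)\sum_{k\ge0}\gamma^k\mu P^k\le K\mu$, then $\tau\le H\sqrt{2K}$ for every class $\mathcal F$.

The hypothesis holds in three familiar cases.

- If $\mu$ is stationary under $\pi$, then $K=1$.
- Suppose all next-state laws have density at most $C_S$ with respect to the state marginal of $\mu$, and $\pi(a\mid s)\le C_A\,\mu(a\mid s)$. This follows from the condition of Xie and Jiang (2021). Then $K\le C_SC_A$.
- Suppose $\mu$ is the occupancy of a behavior policy, and every state–action law reachable by a possibly nonstationary policy has density at most $C$, as in Chen and Jiang (2019). Each $\mu P^k$ is then a mixture of reachable laws, so $K\le C$.

### 2.1 The estimator

The constants $c_0,c_1$ below are universal and are fixed in Appendix A.

**Step 1: plausible value functions.** On $\mathcal D_1$, let

$$
\mathcal L(f)=\max_{g\in\mathcal G}\mathbb E_1\left[2(g-f)\rho_f-(g-f)^2\right],\qquad \hat Q\in\arg\min_{f\in\mathcal F}\mathcal L(f).
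$$

Set $\hat{\mathcal F}=\{\hat Q\}\cup\{f\in\mathcal F:\mathcal L(f)\le c_0\delta^2\}$. For $f\in\hat{\mathcal F}$, write $h_f=f-\hat Q$ and $u_f=\mathsf Bh_f$.

**Step 2: the tournament.** Since $u_f=h_f-(Tf-T\hat Q)$, we use the candidates and tests

$$
\mathcal U_f=\{h_f-(g-g'):g,g'\in\mathcal G\},\qquad
\mathcal S=\{\operatorname{sign}(g_1-g_2-g_3+g_4):g_1,\dots,g_4\in\mathcal G\}.
$$

On $\mathcal D_2$, compute

$$
\hat u_f\in\arg\min_{u\in\mathcal U_f}J_f(u),\qquad J_f(u)=\max_{\varsigma\in\mathcal S}\left|\mathbb E_2[\varsigma\,(\mathsf Dh_f-u)]\right|.\tag{4}
$$

**Step 3: empirical weights.** Assign a free weight $w_i$ to each observation in $\mathcal D_3$. Its imbalance is

$$
\mathsf I(w)=\max_{f\in\hat{\mathcal F}}\left|\mathbb E_3[w\,\hat u_f]-(1-\gamma)\nu h_f\right|.
$$

Solve the convex program

$$
\hat w\in\arg\min\left\{\lambda\,\mathbb E_3[\hat v\,w^2]+\mathsf I(w):\ w\in[0,C]^n,\ \mathbb E_3w\ge\tfrac12\right\}.\tag{5}
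$$

Here $\hat v$ is a function of $X$ with values in $[0,9]$, built from the first two folds. The *default tuning* is $\hat v\equiv1$ and $\lambda=\sqrt{t/(Cn)}$.

Finally, put

$$
\tilde\theta=\nu\hat Q+H\,\mathbb E_3[\hat w\rho_{\hat Q}],\tag{6}
$$

and let $\hat\theta$ be the projection of $\tilde\theta$ onto the interval $\nu\hat Q\pm c_1H\sqrt C\,\delta$.

The procedure uses the bound $C$, but not $\tau$, $K$ or $\delta_{\rm a}$. It enumerates the classes, so our claims concern statistical and not computational efficiency.

### 2.2 The rationale and estimation error

Suppose for the moment that $\delta_{\rm a}=0$, so that $Q\in\hat{\mathcal F}$ with high probability. Then

$$
\frac{\tilde\theta-\theta_0}{H}
=\underbrace{\mathbb E_3[\hat w(\rho_{\hat Q}-e_{\hat Q})]}_{\mathsf T_1}
+\underbrace{\mathbb E_3[\hat w\hat u_Q]-(1-\gamma)\nu h_Q}_{\mathsf T_2}
+\underbrace{\mathbb E_3[\hat w(u_Q-\hat u_Q)]}_{\mathsf T_3}.
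$$

The weights do not use the rewards or next states in $\mathcal D_3$. Hence $\mathsf T_1$ is a conditionally centered average, and it needs no union bound.

The term $\mathsf T_2$ is at most $\mathsf I(\hat w)$. By (1), the weights $w_\star(X_i)$ have small imbalance, so the minimizer does too.

For $\mathsf T_3$, the usual least squares bound gives only $\|\hat u_Q-u_Q\|_2\lesssim\delta$, which is the size of $u_Q$ itself. Near the truth, however, the statistics in (4) have variance of order $\tau^2\delta^2$. Their uniform fluctuation is therefore of order $\tau\delta\cdot\delta$, which gives $|\mathsf T_3|\lesssim C\tau\delta^2$.

**Theorem 1.** Assume Condition 1 and $w_\star\le C$, and use the default tuning. With probability at least $1-ce^{-t}$,

$$
|\hat\theta-\theta_0|\le cH\min\left\{\sqrt{\frac{Ct}{n}}+C\tau\delta^2+C\delta_{\rm a},\ \ \sqrt C\,(\delta+\delta_{\rm a})\right\}.
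$$

### 2.3 Asymptotic normality

Fix the decision process, $\pi$ and $\mu$, and let the classes and tuning depend on $n$. Put

$$
v_\star(x)=\mathbb E[\rho_Q^2\mid X=x],\qquad V_\star=H^2\,\mathbb E[w_\star^2v_\star].
$$

The quantity $V_\star$ is the nonparametric efficiency bound for $\theta_0$ (Kallus and Uehara, 2022).

**Condition 2.** We have $\inf_xv_\star(x)>0$, $t\to\infty$ and $\tau\delta^2+\delta_{\rm a}\ll\lambda\ll n^{-1/2}$.

**Theorem 2.** Assume Conditions 1 and 2 and $w_\star\le C$. Let $\hat V=H^2\,\mathbb E_3[\hat w^2\rho_{\hat Q}^2]$. Then

$$
\sqrt{n/\hat V}\,(\hat\theta-\theta_0)\ \xrightarrow{d}\ \mathcal N(0,1).
$$

If also $\|\hat v-v_\star\|_1=o_P(1)$, then $\hat V\le V_\star+o_P(1)$.

No rate is needed for $\hat v$. If $K<\infty$, $\log N=o(\sqrt n)$ and $\delta_{\rm a}=o(n^{-1/2})$, the rate requirement can be met with $m=o(n)$. Sample splitting then has no asymptotic cost.

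### 2.4 Application to nonparametric classes

Let $\mathcal C$ be a class bounded by $1$, with $Q\in\mathcal C$ and $T\mathcal C\subseteq\mathcal C$. Suppose it contains sup-norm $\eta$-nets of log-cardinality $O(\eta^{-q})$, and fix $C,K,\gamma,t$. Taking $\mathcal F=\mathcal G$ to be such a net gives $\delta_{\rm a}\le\eta$. With $m=n$ and $\eta=n^{-1/(1+q)}$, Theorem 1 yields the rate

$$
n^{-1/2}+n^{-1/(1+q)}.
$$

The plug-in bound gives $n^{-1/(2+q)}$. For $q<1$, a suitable $\eta$ also meets the rate requirement of Theorem 2. No convexity or linear approximation of $\mathcal C$ is used. We do not claim that this exponent is optimal for a particular class.

## 3 Structure-agnostic optimality

Given the state and action spaces and $(\pi,\nu,\mathcal F,\mathcal G)$, consider all instances that satisfy Condition 1, $\delta_{\rm a}=0$, $w_\star\le C$ and (3) with constant at most $\tau$. Take the infimum of those $\epsilon$ for which some estimator, based on $3n$ transitions, has error at most $\epsilon$ with probability at least $3/4$ on every such instance. Let $\mathfrak m(n,N,C,\tau,\gamma)$ be the supremum of this quantity over the spaces and $(\pi,\nu,\mathcal F,\mathcal G)$.

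**Theorem 3.** For all $n\ge1$, $N\ge4$, $C\ge8$, $\tau\in[3,\infty]$ and $\gamma\in[1/2,1)$,

$$
\mathfrak m(n,N,C,\tau,\gamma)\asymp
1\wedge H\left[\sqrt{\frac Cn}+\min\left\{\sqrt{\frac{C\log N}{n}},\ \frac{\tau C\log N}{n}\right\}\right].
$$

The main part of the lower bound is the following construction.

**Proposition 1.** Let $N\ge6\cdot10^4$, $C\ge8$, $\gamma\in[1/2,1)$ and $\kappa\in[1,\infty]$. Put $\Delta=\sqrt{C\log N/n}$. There is a family of finite single-action instances, with common $(\mu,\nu,\mathcal F,\mathcal G)$, having the following properties.

1. Condition 1 holds, $\delta_{\rm a}=0$, and $\nu P^k\le C\mu$ for every $k\ge0$.
2. We have $\tau\le3\kappa$, and one may take $K=8\vee\{1+(1-\gamma)\kappa^2\}$.
3. A single class $\mathcal C\supseteq\mathcal F\cup\mathcal G$ satisfies $T\mathcal C\subseteq\mathcal C$ in every instance. It has sup-norm $\eta$-nets of size at most $N\lceil1/\eta\rceil^2$.
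4. For a universal $c'>0$, every estimator based on $3n$ transitions has, on some instance, error at least $c'\min\{1,H\Delta,H\kappa\Delta^2\}$ with probability greater than $1/4$.

With $\kappa=\infty$, this shows that (2) is optimal even when $\mu$ is known and every policy is covered. Part 3 shows that the conclusion does not depend on having two separate classes.

**Remark 1 (Scope).** The hard instances have signed rewards. The map $R\mapsto(R+1)/2$ transfers them to rewards in $[0,1]$ and values in $[0,H]$. Under that convention our bounds match in $(n,N,C,\tau)$ for each fixed $\gamma$, but we do not claim the sharp power of $H$.

If $K\ge8$ is prescribed in place of $\tau$, the second-order term lies between constant multiples of $H^{3/2}\sqrt K\,\Delta^2$ and $H^2\sqrt K\,\Delta^2$, with the same truncations as in Theorem 3.

Finally, the hard $\mu$ is not the occupancy of a behavior policy, and we do not determine the minimax rate for complete trajectories.

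## 4 Extension to policy learning

The analysis gives a computable error bound that is valid without coverage. Define

$$
\hat r=\delta+\max_{f\in\hat{\mathcal F}}\{\mathbb E_2(\mathsf Dh_f)^2\}^{1/2},\qquad
\hat{\mathsf E}=\mathsf I(\hat w)+\sqrt{\frac{t\,\mathbb E_3\hat w^2}{n}}+C\hat r\delta .
$$

Let $\Pi$ be a finite class of policies. Run Steps 1–3 for each $\pi\in\Pi$ with $m=n$ and the default tuning, replacing $t$ by $t'=t+\log|\Pi|$. With the universal constant $c_2$ of Lemma A.3, choose $\hat\pi$ to maximize

$$
\underline\theta_\pi=\max\Big\{\tilde\theta_\pi-c_2H\hat{\mathsf E}_\pi,\ \min_{f\in\hat{\mathcal F}_\pi}\nu_\pi f\Big\}.
$$

**Theorem 4.** Assume Condition 1 and $\delta_{\rm a}=0$ for every $\pi\in\Pi$, and write $\theta_\pi$ for the value of $\pi$. With probability at least $1-ce^{-t}$, every $\pi\in\Pi$ whose occupancy ratio is at most $C$ satisfies

$$
\theta_\pi-\theta_{\hat\pi}\le cH\min\left\{\sqrt{\frac{Ct'}{n}}+\frac{C\tau_\pi(\log N+t')}{n},\ \ \sqrt{\frac{C(\log N+t')}{n}}\right\}.
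$$

The second expression is the type of guarantee given by Xie et al. (2021). The first removes the value class from the leading term. Only the comparator needs coverage and a moderate $\tau_\pi$.

## Appendix A. Proofs of the upper bounds

"With high probability" means with probability at least $1-ce^{-t}$. We use the following consequence of Bernstein's inequality a fixed number of times, conditionally on the earlier folds.

Let $\Phi$ contain at most $N^7$ functions bounded by $b$, chosen independently of $\mathcal D_k$. With probability at least $1-2e^{-t}$,

$$
|(\mathbb E_k-\mathbb E)\phi|\le c(\delta\|\phi\|_2+b\delta^2)\qquad\text{for all }\phi\in\Phi.\tag{A.1}
$$

For $\phi\ge0$, the right side is at most $\frac12\mathbb E\phi+cb\delta^2$, because $\|\phi\|_2^2\le b\,\mathbb E\phi$.

Fix $f^\star\in\mathcal F$ with $\|f^\star-Q\|_\infty\le\delta_{\rm a}$. Then $\|e_{f^\star}\|_\infty\le2\delta_{\rm a}$.

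### A.1 Proof of Lemma 1

Let $h$ be bounded and $g=\mathsf Bh$. Then $h=\sum_k\gamma^kP^kg$, and Jensen's inequality gives $h^2\le H\sum_k\gamma^kP^k(g^2)$. Hence

$$
\gamma^2\,\mathbb E[h(S',\pi)^2]\le\gamma\,\mu P(h^2)\le H\sum_{k\ge1}\gamma^k\mu P^k(g^2)\le H^2K\|g\|_2^2 .
$$

Therefore

$$
\|\mathsf Dh\|_2^2=\|g\|_2^2+\gamma^2\,\mathbb E\operatorname{Var}\{h(S',\pi)\mid X\}\le(1+H^2K)\|g\|_2^2 .
$$

Since $H,K\ge1$, the claim follows. ∎

### A.2 Four lemmas

The first three lemmas do not use coverage.

**Lemma A.1.** For a suitable universal $c_0$, the following holds with high probability. Every $f\in\hat{\mathcal F}$ satisfies $\|e_f\|_2\le c_A(\delta+\delta_{\rm a})$, where $c_A$ is universal. If $\delta_{\rm a}\le\delta$, then $f^\star\in\hat{\mathcal F}$.

*Proof.* Let $\phi=2(g-f)\rho_f-(g-f)^2$. Then

$$
|\phi|\le8|g-f|\le16,\qquad \mathbb E\phi=\|e_f\|_2^2-\|g-Tf\|_2^2 .
$$

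Use $\|g-f\|_2\le\|e_f\|_2+\|g-Tf\|_2$ in (A.1). For all $f,g$,

$$
|(\mathbb E_1-\mathbb E)\phi|\le\tfrac12\|e_f\|_2^2+\tfrac12\|g-Tf\|_2^2+c\delta^2 .
$$

Maximizing over $g$ gives

$$
\tfrac12\|e_f\|_2^2-\tfrac32\delta_{\rm a}^2-c\delta^2\le\mathcal L(f)\le\tfrac32\|e_f\|_2^2+c\delta^2 .
$$

In particular $\mathcal L(f^\star)\le6\delta_{\rm a}^2+c\delta^2$. Taking $c_0=6+c$ proves the second claim. Every $f\in\hat{\mathcal F}$ has $\mathcal L(f)\le c_0\delta^2\vee\mathcal L(f^\star)$, which proves the first. ∎

We set $c_1=4c_A$. Define

$$
r=\delta+\max_{f\in\hat{\mathcal F}}\|\mathsf Dh_f\|_2,\qquad \Gamma=r\delta+\delta_{\rm a}.
$$

If $\delta_{\rm a}\le\delta$, then Lemma A.1, the identity $u_f=e_{\hat Q}-e_f$ and (3) give

$$
\max_{f\in\hat{\mathcal F}}\|u_f\|_2\lesssim\delta,\qquad r\lesssim\tau\delta,\qquad \Gamma\lesssim\tau\delta^2+\delta_{\rm a}.\tag{A.2}
$$

**Lemma A.2.** With high probability, $\max_{f\in\hat{\mathcal F}}\mathbb E_3|\hat u_f-u_f|\lesssim\Gamma$ and $\hat r\asymp r$.

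*Proof.* Condition on $\mathcal D_1$. For $u\in\mathcal U_f$ we have $|u-u_f|\le8$. Since $u_f=\mathbb E[\mathsf Dh_f\mid X]$,

$$
\|\mathsf Dh_f-u\|_2\le\|\mathsf Dh_f-u_f\|_2+\|u-u_f\|_2\le r+\sqrt{8\|u-u_f\|_1}.
$$

There are at most $N^7$ triples $(f,u,\varsigma)$. By (A.1) and $\delta\le r$, all of them satisfy

$$
\left|\mathbb E_2[\varsigma(\mathsf Dh_f-u)]-\mathbb E[\varsigma(u_f-u)]\right|\le\tfrac12\|u-u_f\|_1+cr\delta.\tag{A.3}
$$

By the definition of $\delta_{\rm a}$, some $u^\circ\in\mathcal U_f$ has $\|u^\circ-u_f\|_\infty\le2\delta_{\rm a}$. Thus (A.3) gives $J_f(u^\circ)\le3\delta_{\rm a}+cr\delta$.

For any $u\in\mathcal U_f$, the test $\varsigma=\operatorname{sign}(u^\circ-u)$ lies in $\mathcal S$, and

$$
\mathbb E[\varsigma(u_f-u)]\ge\|u^\circ-u\|_1-2\delta_{\rm a}\ge\|u_f-u\|_1-4\delta_{\rm a}.
$$

Hence $J_f(u)\ge\frac12\|u-u_f\|_1-4\delta_{\rm a}-cr\delta$. Since $J_f(\hat u_f)\le J_f(u^\circ)$, we obtain $\|\hat u_f-u_f\|_1\lesssim\Gamma$.

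Now apply the nonnegative form of (A.1) to $|\hat u_f-u_f|$ on $\mathcal D_3$, and to $(\mathsf Dh_f)^2$ on $\mathcal D_2$. This gives the two claims. ∎

**Lemma A.3.** Suppose $\delta_{\rm a}\le\delta$, and let $\xi=\rho_{\hat Q}-e_{\hat Q}$. With high probability,

$$
\left|\frac{\tilde\theta-\theta_0}{H}-\mathbb E_3[\hat w\xi]\right|\le\mathsf I(\hat w)+cC\Gamma,\tag{A.4}
$$

and $|\tilde\theta-\theta_0|\le c_2H(\hat{\mathsf E}+C\delta_{\rm a})$ for a universal $c_2$.

*Proof.* By Lemma A.1, $f^\star\in\hat{\mathcal F}$. Since $e_{\hat Q}=u_{f^\star}+e_{f^\star}$, the expression inside the absolute value equals

$$
\left\{\mathbb E_3[\hat w\hat u_{f^\star}]-(1-\gamma)\nu h_{f^\star}\right\}
+\mathbb E_3[\hat w(u_{f^\star}-\hat u_{f^\star})]
+\mathbb E_3[\hat we_{f^\star}]-(1-\gamma)\nu(Q-f^\star).
$$

In absolute value, these four terms are at most $\mathsf I(\hat w)$, $cC\Gamma$, $2C\delta_{\rm a}$ and $\delta_{\rm a}$. The second bound uses Lemma A.2. This proves (A.4).

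Condition on $\mathcal D_1$, $\mathcal D_2$ and the $X_i$ in $\mathcal D_3$. The weights are then fixed, and the $\xi_i$ are independent, centered and bounded by $6$. Hoeffding's inequality gives, with high probability,

$$
|\mathbb E_3[\hat w\xi]|\lesssim\sqrt{t\,\mathbb E_3\hat w^2/n}.
$$

Combining this with (A.4) and $\hat r\asymp r$ proves the last claim. ∎

**Lemma A.4.** Suppose $w_\star\le C$, $\delta_{\rm a}\le\delta$ and $Ct/n\le1/16$. With high probability,

$$
\lambda\,\mathbb E_3[\hat v\hat w^2]+\mathsf I(\hat w)\le\lambda\,\mathbb E_3[\hat vw_\star^2]+cC\Gamma.\tag{A.5}
$$

Under the default tuning, also $\hat{\mathsf E}\lesssim\sqrt{Ct/n}+C\Gamma$.

*Proof.* We have $\mathbb Ew_\star=1$ and $\mathbb Ew_\star^2\le C$. Bernstein's inequality gives, with high probability,

$$
|\mathbb E_3w_\star-1|\le\sqrt{2Ct/n}+Ct/n\le\tfrac12 .
$$

Thus the weights $w_\star(X_i)$ are feasible in (5), and $\mathbb E_3w_\star^2\le3C/2$.

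By (1), $\mathbb E[w_\star u_f]=(1-\gamma)\nu h_f$. Therefore

$$
\mathsf I(w_\star)\le\max_f|(\mathbb E_3-\mathbb E)[w_\star u_f]|+C\max_f\mathbb E_3|\hat u_f-u_f|.
$$

The first term is at most $cC\delta^2$ by (A.1) and (A.2). The second is at most $cC\Gamma$ by Lemma A.2. Optimality of $\hat w$ proves (A.5).

Under the default tuning, (A.5) gives

$$
\mathsf I(\hat w)\lesssim C(\lambda+\Gamma),\qquad \mathbb E_3\hat w^2\lesssim C(1+\Gamma/\lambda).
$$

Since $t/n=C\lambda^2$, it follows that $\sqrt{t\,\mathbb E_3\hat w^2/n}\lesssim C\sqrt{\lambda(\lambda+\Gamma)}\le C(\lambda+\Gamma)$. Finally, $C\lambda=\sqrt{Ct/n}$ and $\hat r\delta\lesssim\Gamma$. ∎

### A.3 Proof of Theorem 1

By (1), the Cauchy–Schwarz inequality and Lemma A.1,

$$
|\nu f-\theta_0|=H\,|\mathbb E[w_\star e_f]|\le c_AH\sqrt C(\delta+\delta_{\rm a})\qquad\text{for }f\in\hat{\mathcal F}.\tag{A.6}
$$

The projection step now gives the second bound in the theorem.

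If $\delta_{\rm a}>\delta$, that bound is at most $cHC\delta_{\rm a}$. If $Ct/n>1/16$, then $\sqrt C\delta\le4C\delta^2$. In either case the second bound implies the first.

In the remaining case, (A.6) places $\theta_0$ in the projection interval, so $|\hat\theta-\theta_0|\le|\tilde\theta-\theta_0|$. Lemmas A.3 and A.4 and (A.2) then give the first bound. ∎

### A.4 Proof of Theorem 2

Since $\delta\ge\sqrt{t/n}$, Condition 2 implies $\tau\delta\to0$. It also implies that eventually $\delta_{\rm a}\le\delta$ and $Ct/n\le1/16$. The preceding lemmas therefore hold with probability tending to one.

Equations (A.2), (A.4) and (A.5) give

$$
\tilde\theta-\theta_0=H\,\mathbb E_3[\hat w\xi]+o_P(n^{-1/2}).
$$

By (3) and Lemma A.1, $\|\rho_{\hat Q}-\rho_Q\|_2\lesssim\tau\delta\to0$. The difference $\xi-\rho_Q$ is $\rho_{\hat Q}-\rho_Q$ centered given $X$. Thus the conditional variance of $\sqrt n\,\mathbb E_3[\hat w(\xi-\rho_Q)]$, given the first two folds and the $X_i$, is $o_P(1)$. We may replace $\xi$ by $\rho_Q$.

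Under the same conditioning, the variables $\hat w_i\rho_Q(O_i)$ are independent, centered and bounded by $3C$. Their average variance is

$$
W=\mathbb E_3[\hat w^2v_\star]\ge\tfrac14\inf_xv_\star(x),
$$

because $\mathbb E_3\hat w\ge1/2$. The Berry–Esseen theorem gives $\sqrt{n/W}\,\mathbb E_3[\hat w\rho_Q]\to\mathcal N(0,1)$ in distribution.

Boundedness of the weights and conditional Chebyshev bounds give

$$
\hat V/H^2=\mathbb E_3[\hat w^2\rho_Q^2]+o_P(1)=W+o_P(1).
$$

Also $\tilde\theta-\theta_0=O_P(n^{-1/2})=o_P(\delta)$. By (A.6), $\theta_0$ lies in the middle half of the projection interval. Hence $\hat\theta=\tilde\theta$ with probability tending to one, which proves the limit law.

If $\hat v$ is consistent, divide (A.5) by $\lambda$ to obtain

$$
W=\mathbb E_3[\hat v\hat w^2]+o_P(1)\le\mathbb E_3[\hat vw_\star^2]+o_P(1)=V_\star/H^2+o_P(1).\qquad∎
$$

### A.5 Proof of Theorem 4

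Take a union bound over $\Pi$. By Lemmas A.1 and A.3, both terms in $\underline\theta_\pi$ are at most $\theta_\pi$ for every $\pi$. Thus $\theta_{\hat\pi}\ge\underline\theta_{\hat\pi}\ge\underline\theta_\pi$.

For a covered policy, Lemma A.3 and (A.6) give

$$
\theta_\pi-\underline\theta_\pi\le\min\{2c_2H\hat{\mathsf E}_\pi,\ c_AH\sqrt C\delta\}.
$$

If $Ct'/n\le1/16$, apply Lemma A.4 and (A.2). Otherwise use $\sqrt C\delta\le4C\delta^2$. ∎

## Appendix B. Proofs of the lower bounds

Write $n'=3n$. We use one elementary fact. Suppose laws $\mathbb P_1,\dots,\mathbb P_J$ have densities $\Lambda_j$ with respect to $\mathbb P_*$, with $\mathbb E_*\Lambda_j\Lambda_k=1$ for $j\ne k$ and $\mathbb E_*\Lambda_j^2\le A$. Expanding the square gives

$$
\chi^2\Big(\frac1J\sum_j\mathbb P_j^{n'},\ \mathbb P_*^{n'}\Big)\le\frac{A^{n'}}{J}.\tag{B.1}
$$

A $\chi^2$ divergence of at most $0.01$ implies total variation distance at most $0.05$.

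### B.1 Proof of Proposition 1

The construction has two types of states that the learner cannot tell apart. The target visits only the first. The second cancels the evidence supplied by the first, and occasionally moves to poorly sampled states in a way that restores completeness.

**Parameters.** Let $J=\lfloor N/6\rfloor\ge10^4$ and $p=8/C$. Set

$$
\alpha=\frac12\wedge\sqrt{\frac{\log J}{4pn'}},\qquad
\omega=\frac12\wedge\kappa\alpha,\qquad
\beta=\frac\omega4\wedge\frac1{2H\alpha},\qquad
\beta'=\frac{4\beta\alpha}{\omega}.
$$

Then $\beta'\le\alpha\le\omega\le1/2$. Also $y_*:=\gamma H\beta\alpha\le1/2$.

**The process with visible types.** Fix $j\le J$ and $\sigma\in\{\pm1\}$. Let $U_x$ be the law on $z\in\{\pm1\}^J$ with density $1+xz_j$ relative to the uniform law.

There is an absorbing state $\bot$ and a start state $s_0$, both with zero reward, and $\nu$ is the point mass at $s_0$. There are also *main* states $(\mathsf m,z,b)$ with type $b\in\{+,-\}$, and *side* states $(\mathsf s,z)$. At these states the reward lies in $\{\pm1\}$ and is conditionally independent of the next state.

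| Current state | Mean reward | Next state |
|---|---|---|
| $s_0$ | $0$ | $(\mathsf m,U_0,+)$ |
| $(\mathsf m,z,+)$ | $\alpha z_j$ | $(\mathsf m,U_{\sigma\beta},+)$ |
| $(\mathsf m,z,-)$ | $\alpha z_j$ | $(\mathsf m,U_{-2\sigma\beta},+)$ or $(\mathsf s,U_{\sigma\beta'})$, each with probability $1/2$ |
| $(\mathsf s,z)$ | $\omega z_j$ | $(\mathsf m,U_{\sigma\beta},+)$ |

The data law $\mu$ gives mass $p/4$ to each of $s_0$, $(\mathsf m,U_0,+)$ and $(\mathsf m,U_0,-)$. It gives mass $p\alpha^2/(4\omega^2)$ to $(\mathsf s,U_0)$ and the remaining mass to $\bot$.

**Completeness.** For $k\le J$ and $|y|,|y_0|\le y_*$, define $f=f_{k,y,y_0}$ by

$$
f(\bot)=0,\quad f(s_0)=y_0,\quad f(\mathsf m,z,b)=y+\alpha z_k,\quad f(\mathsf s,z)=y+\omega z_k .
$$

Let $\mathcal C$ be the class of these functions. It is bounded by $1$ and has the nets claimed in part 3.

At main states of type $+$ and at side states, $Pf=y+\sigma\beta\alpha\mathbf 1\{k=j\}$. At main states of type $-$,

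$$
Pf=y+\tfrac12(-2\sigma\beta\alpha+\sigma\beta'\omega)\mathbf 1\{k=j\}=y+\sigma\beta\alpha\mathbf 1\{k=j\}.
$$

The values agree, so

$$
Tf_{k,y,y_0}=f_{j,\ \gamma(y+\sigma\beta\alpha\mathbf 1\{k=j\}),\ \gamma y}.\tag{B.2}
$$

Since $\gamma(y_*+\beta\alpha)=y_*$, the class $\mathcal C$ is closed under $T$. The fixed point is $Q=f_{j,\sigma y_*,\gamma\sigma y_*}$, and $\theta_0=\gamma\sigma y_*$.

Let $\mathcal F$ consist of these $2J$ value functions. Let $\mathcal G$ consist of their images under all the operators (B.2). There are at most $6J$ such images. Thus Condition 1 holds and $\delta_{\rm a}=0$.

**Coverage.** Starting from $s_0$, the process visits only main states of type $+$, with feature density at most $2$. Hence $\nu P^k\le(8/p)\mu=C\mu$.

For $k\ge1$, the measure $\mu P^k$ puts no mass on $s_0$ or on type $-$. Its density with respect to $\mu$ is $1$ at $\bot$ and at most $8$ on type $+$. It charges side states only when $k=1$, with density at most $\omega^2/\alpha^2\le\kappa^2$. This gives the stated value of $K$.

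**The coefficient $\tau$.** Let $h=f_{k,y,y_0}-Q$. If $k=j$, then $h(S')$ is determined by $X$, so $\mathsf Dh=\mathsf Bh$.

If $k\ne j$, then on main states $\mathsf Bh$ equals $\alpha(z_k-z_j)$ plus a constant. Thus $\|\mathsf Bh\|_2^2\ge p\alpha^2$. From every state other than $\bot$, the variable $h(S')$ lies within $2\omega$ of a constant, so $\mathbb E\operatorname{Var}\{h(S')\mid X\}\le4p\omega^2$. It follows that

$$
\|\mathsf Dh\|_2^2\le(1+4\omega^2/\alpha^2)\|\mathsf Bh\|_2^2\le9\kappa^2\|\mathsf Bh\|_2^2 .
$$

**Hiding the types.** Put $L=100\cdot4^{n'}$ and fix $l\le L$. Replace the type $b$ of a main state by a label $\zeta\in\{\pm1\}^L$, drawn uniformly subject to $\zeta_l=b$. Rewards and transitions use $\zeta_l$ as the type.

The functions in $\mathcal C$ ignore the labels, so all preceding calculations remain valid. Under $\mu$ the label is uniform, and hence $\mu$ does not depend on $(j,\sigma,l)$. This completes the family and proves parts 1–3.

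Let $\mathbb P_{j,\sigma,l}$ be the law of one transition. Let $\bar{\mathbb P}_{j,\sigma}$ be obtained by replacing its labels, of which there are at most two, by independent uniform labels.

The density of $\mathbb P_{j,\sigma,l}$ with respect to $\bar{\mathbb P}_{j,\sigma}$ is at most $4$. It depends on the labels only through their $l$th coordinates, and it has conditional mean one given the rest of the observation. Densities for distinct $l$ are conditionally independent given that rest. Thus (B.1) applies with $A=4$, and

$$
\operatorname{TV}\Big(\frac1L\sum_l\mathbb P_{j,\sigma,l}^{n'},\ \bar{\mathbb P}_{j,\sigma}^{n'}\Big)\le0.05.\tag{B.3}
$$

**Hiding the sign.** Under $\bar{\mathbb P}_{j,\sigma}$, the two types of main states are averaged. The subprobability density of moving from a main state to a main state with feature $z'$ is

$$
\tfrac12(1+\sigma\beta z_j')+\tfrac14(1-2\sigma\beta z_j')=\tfrac34 .
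$$

Let $\mathbb P_*$ have the same law of $X$ and the same probabilities of moving between kinds of states. Under $\mathbb P_*$, the rewards at main and side states are fair, and the next features and labels are uniform. This law does not depend on $(j,\sigma)$.

The density $\Lambda_j$ of $\bar{\mathbb P}_{j,\sigma}$ with respect to $\mathbb P_*$ is

$$
\Lambda_j=\begin{cases}
1,&X\in\{\bot,s_0\},\\
(1+\alpha Rz_j)\big(1+\sigma\beta'z_j'\mathbf 1\{S'\text{ is a side state}\}\big),&X\text{ is a main state},\\
(1+\omega Rz_j)(1+\sigma\beta z_j'),&X\text{ is a side state}.
\end{cases}
$$

Independence of the feature coordinates gives $\mathbb E_*\Lambda_j\Lambda_k=1$ for $j\ne k$. Moreover,

$$
\mathbb E_*\Lambda_j^2
=1+\frac p2\Big\{(1+\alpha^2)\Big(1+\frac{\beta'^2}4\Big)-1\Big\}
+\frac{p\alpha^2}{4\omega^2}\big\{(1+\omega^2)(1+\beta^2)-1\big\}
\le1+2p\alpha^2 .
$$

By (B.1), the mixture over $j$ has $\chi^2$ divergence from $\mathbb P_*^{n'}$ at most

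$$
e^{2pn'\alpha^2}/J\le J^{-1/2}\le0.01 .
$$

Together with (B.3), this puts the mixture over $(j,l)$ within total variation distance $0.1$ of $\mathbb P_*^{n'}$, for each sign $\sigma$. The two mixtures are therefore within distance $0.2$ of each other.

An estimator with error below $\gamma y_*$, with probability at least $3/4$ on every instance, would identify $\sigma$ with that probability. This would force the distance to be at least $1/2$, a contradiction.

Finally, $\alpha\asymp1\wedge\Delta$ and $\gamma\ge1/2$, so

$$
\gamma y_*=\gamma^2\min\{H\omega\alpha/4,\ 1/2\}\gtrsim\min\{1,H\Delta,H\kappa\Delta^2\}.
$$

This proves part 4. ∎

### B.2 Proof of Theorem 3

For the upper bound, apply Theorem 1 with $m=n$, $\delta_{\rm a}=0$ and a sufficiently large constant $t$. The zero estimator supplies the bound $1$.

For the first lower-bound term, take two absorbing states $s_0$ and $\bot$. Start at $s_0$ and let $\mu(s_0)=1/C$. The reward is zero at $\bot$. At $s_0$ it lies in $\{\pm1\}$ and has mean $\sigma\beta$, where now

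$$
\beta=\frac1H\wedge\frac1{20}\sqrt{\frac C{n'}}.
$$

The two value functions and their four Bellman images form valid classes, and $\tau=K=1$.

For each sign, the sample has $\chi^2$ divergence at most $(1+\beta^2/C)^{n'}-1\le0.01$ from the sample with fair rewards. Since $\theta_0=\sigma H\beta$, the same testing argument gives

$$
\mathfrak m\gtrsim1\wedge H\sqrt{C/n}.
$$

If $N<6\cdot10^4$, this already matches the claimed rate. Otherwise combine it with Proposition 1 for $\kappa=\tau/3$. ∎
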